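\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\F}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{|\log\eps|}
\newcommand{\ov}{\overline}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{On the vanishing rigid body problem in a compressible fluid\\ without a lower bound on the mass}
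\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a rigid body of diameter $\eps$ moving freely in a viscous compressible fluid with pressure $\rho^\gamma$ inside a bounded domain. We prove that, as $\eps\to0$, weak solutions of the coupled system converge along a subsequence to a weak solution of the compressible Navier-Stokes equations. In dimension three this holds for every $\gamma>3/2$ if the mass of the body is $o(\eps/\Le)$, and for every mass if $\gamma\ge3$. No lower bound on the mass or on the inertia is needed. We prove analogous statements in dimension two and for a cloud of $\eps^{-\alpha}$ bodies that may collide. The case of heavier bodies with $3/2<\gamma<3$ is left open.
\end{abstract}

\section{Introduction}

This paper concerns a rigid body of small diameter $\eps$ which is carried by a viscous compressible fluid. One expects the fluid to forget the body as $\eps\to0$. The problem is to find the pressure laws and the masses for which this is true.

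The question was first studied for incompressible fluids, see \cite{All} for fixed holes and \cite{LT}, \cite{HI}, \cite{HS} for a free body. In \cite{FRZ:many} Feireisl, Roy and Zarnescu bounded the velocity of a body by the dissipation instead of the kinetic energy. This allowed them to treat arbitrarily light bodies, in a number that is logarithmic in $\eps$. A number of balls growing like a negative power of $\eps$ was recently reached in \cite{BFRZ}.

For a compressible fluid with pressure $\rho^\gamma$ the results depend on $\gamma$. In dimension three, tiny fixed holes were shown to be negligible for $\gamma>6$ in \cite{LS} and for $\gamma>3$ in \cite{OP}. In dimension two a fixed obstacle is negligible for $\gamma>2$ by \cite{Bra}, see also \cite{NO}. The first result on a free body is due to Bravin and Ne\v{c}asov\'a \cite{BN}. They assume, in dimension three,
\[
\gamma\ge6,\qquad m_\eps\,\eps^{-(3\gamma-4)/\gamma}\longrightarrow+\infty,
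\]
where $m_\eps$ is the mass, together with a similar lower bound on the inertia matrix. Feireisl, Roy and Zarnescu \cite{FRZ} then reached all $\gamma>3/2$ for a homogeneous ball in $\R^3$ whose density $\rho_{\calS,\eps}$ is bounded away from zero and satisfies
\begin{equation}\label{FRZhyp}
\eps^{-\underline\beta}\lesssim\rho_{\calS,\eps}\lesssim\eps^{-\overline\beta},\qquad 2\,\frac{3-\gamma}{\gamma}<\underline\beta\le\overline\beta<2 .
\end{equation}
For $\gamma\le3$ this forces the density to blow up. For a monatomic gas, $\gamma=5/3$, it has to grow faster than $\eps^{-8/5}$. In dimension two the only result we know for a free body is in the low Mach number regime \cite{FRZ:low}.

Here we remove all the lower bounds on the mass, for every $\gamma>3/2$, and for $\gamma\ge3$ we remove the upper bound as well. The body need not be round or homogeneous, and it may touch the boundary. We also treat the planar problem for $\gamma>1$, and clouds of $\eps^{-\alpha}$ bodies.

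The proof uses three ideas from earlier work. Test functions need only be constant near the body \cite{FRZ}. The velocity of the body is controlled by the dissipation \cite{FRZ:many}. A constant vector can be cut off in a divergence-free way \cite{HI}, \cite{Bra}. To these we add a direct estimate of the pressure in a small annulus that follows the body. It is obtained with a radial test field, in the spirit of the weighted estimates for steady flows of \cite{FGS}, and it replaces the time dependent Bogovski\u{\i} operators of \cite{BN} and \cite{FRZ}. With it we show that the fluid satisfies the momentum equation in the whole domain, up to an error that is uniformly small on a large class of test functions. From that point on the compactness method of Lions and Feireisl applies and the body plays no further role. Clouds are handled by a map that collapses each body to a point, one coordinate at a time.

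\subsection{Formulation of the problem}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain. At time $t$ the body occupies $\calS(t)$ and the fluid occupies $\F(t)=\Omega\setminus\calS(t)$. The equations are
\begin{equation}\label{RB}
\begin{aligned}
\partial_t\rho_\F+\DIV(\rho_\F u_\F)&=0 &&\text{in }\F(t),\\
\partial_t(\rho_\F u_\F)+\DIV(\rho_\F u_\F\otimes u_\F)-\DIV\bbS(\nabla u_\F)+\nabla\rho_\F^\gamma&=0&&\text{in }\F(t),\\
u_\F=0\ \text{ on }\partial\Omega,\qquad u_\F&=u_\calS&&\text{on }\partial\calS(t),\\
m h''+\oint_{\partial\calS(t)}\big(\bbS(\nabla u_\F)-\rho_\F^\gamma\mathbb I\big)n&=0,\\
(\mathcal J\omega)'+\oint_{\partial\calS(t)}(x-h)\times\big(\bbS(\nabla u_\F)-\rho_\F^\gamma\mathbb I\big)n&=0 .
\end{aligned}
\end{equation}
Here $m$, $h$, $\mathcal J$ and $\omega$ are the mass, the center of mass, the inertia and the angular velocity of the body, $u_\calS=h'+\omega\times(x-h)$, and $n$ points out of the fluid. The usual conventions apply if $d=2$. The viscous stress is
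\[
\bbS(\nabla u)=\mu(\nabla u+\nabla u^T)+\lambda\DIV u\,\mathbb I,\qquad\mu>0,\quad d\lambda+2\mu\ge0 .
\]
With several bodies, the last two equations hold for each of them. The expected limit is
\begin{equation}\label{CNS}
\partial_t\rho+\DIV(\rho u)=0,\qquad\partial_t(\rho u)+\DIV(\rho u\otimes u)-\DIV\bbS(\nabla u)+\nabla\rho^\gamma=0\quad\text{in }\Omega,
\end{equation}
with $u=0$ on $\partial\Omega$.

We define weak solutions next. Section \ref{sec:main} states the results, Section \ref{sec:proof} contains the proof for one body, and Section \ref{sec:many} the proof for a cloud.

\subsection{Definition of weak solutions}

We use the formulation of \cite{F:body}, in which $\rho$ and $u$ describe fluid and solids together and are extended by zero outside $\Omega$. The initial data are disjoint open sets $\calS_0^1,\dots,\calS_0^N\subset\Omega$, a density $0\le\rho_0\in L^\gamma(\Omega)$ that is positive on these sets, and a momentum $q_0$ that vanishes where $\rho_0=0$ and satisfies $|q_0|^2/\rho_0\in L^1(\Omega)$. We denote by $m^i$ and $h^i_0$ the mass and the center of mass of $\rho_0$ on $\calS^i_0$, and by $\iint$ the integral over $(0,T)\times\Omega$.

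\begin{Definition}\label{def:RB}
A weak solution of \eqref{RB} consists of $0\le\rho\in L^\infty(0,T;L^\gamma(\Omega))$, $u\in L^2(0,T;W^{1,2}_0(\Omega))$ and absolutely continuous maps $(h^i,Q^i):[0,T]\to\R^d\times SO(d)$ starting from $(h_0^i,\mathbb I)$, with the following properties.
\begin{itemize}
\item The sets $\calS^i(t)=h^i(t)+Q^i(t)(\calS^i_0-h_0^i)$ are disjoint subsets of $\Omega$, and $u=(h^i)'+(Q^i)'(Q^i)^T(x-h^i)$ a.e. in $\calS^i(t)$.
\item For every $b\in C^1([0,\infty))$ with $b(0)=0$ and $b'$ constant for large arguments,
\begin{equation}\label{ren}
\partial_tb(\rho)+\DIV(b(\rho)u)=\big(b(\rho)-\rho b'(\rho)\big)\DIV u,\qquad b(\rho)|_{t=0}=b(\rho_0),
\end{equation}
in the sense of distributions in $[0,T)\times\R^d$.
\item For every $\varphi\in C_c^\infty([0,T)\times\Omega)$ with $\nabla\varphi+\nabla\varphi^T=0$ near the sets $\{(t,x):x\in\ov{\calS^i(t)}\}$,
\begin{equation}\label{mom}
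\int_\Omega q_0\cdot\varphi(0)+\iint\rho u\cdot\partial_t\varphi+\rho u\otimes u:\nabla\varphi+\rho^\gamma\DIV\varphi-\bbS(\nabla u):\nabla\varphi=0 .
\end{equation}
\item For a.e. $\tau\in(0,T)$,
\begin{equation}\label{ene}
\int_\Omega\Big(\frac{\rho|u|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)(\tau)+\int_0^\tau\!\!\int_\Omega\bbS(\nabla u):\nabla u\le\int_\Omega\frac{|q_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}.
\end{equation}
\end{itemize}
\end{Definition}

\begin{Definition}\label{def:CNS}
A weak solution of \eqref{CNS} is a pair $(\rho,u)$ that satisfies Definition \ref{def:RB} with no bodies.
\end{Definition}

For $d=3$ and $\gamma>3/2$, global weak solutions of \eqref{RB}, with collisions allowed, are constructed in \cite{F:body} under mild assumptions on the geometry. Our results apply to any weak solution.

\section{Main result and discussion}\label{sec:main}

Let $(\rho_\eps,u_\eps)$ be weak solutions of \eqref{RB} on $(0,T)$ with data $(\rho_{0,\eps},q_{0,\eps})$, for a sequence $\eps\to0$. We denote by $\rho_{\F,\eps}$, $\rho_{\F,0,\eps}$ and $q_{\F,0,\eps}$ the functions $\rho_\eps$, $\rho_{0,\eps}$ and $q_{0,\eps}$ set to zero inside the bodies. We assume that, for a fixed $c_0>0$, every body satisfies
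\begin{equation}\label{H1}
\operatorname{diam}\calS_{0,\eps}\le\eps,\qquad|\calS_{0,\eps}|\ge c_0\eps^d .
\end{equation}
This includes the dilations of a fixed shape considered in \cite{BN}. Concerning the data we assume
\begin{equation}\label{H2}
\rho_{\F,0,\eps}\to\rho_0\text{ in }L^\gamma(\Omega),\quad q_{\F,0,\eps}\rightharpoonup q_0\text{ in }L^1(\Omega),\quad\limsup_{\eps\to0}\int_\Omega\frac{|q_{0,\eps}|^2}{\rho_{0,\eps}}\le\int_\Omega\frac{|q_0|^2}{\rho_0}<\infty .
\end{equation}

\begin{Theorem}\label{thm:one}
Let $d\in\{2,3\}$ and $\gamma>d/2$. Suppose that there is one body, of mass $m_\eps$, that \eqref{H1} and \eqref{H2} hold, and that one of the following conditions is satisfied.
\begin{itemize}
\item[(a)] $d=3$ and $m_\eps\Le/\eps\to0$, or $d=2$ and $m_\eps\le\eps^\beta$ for some $\beta>0$.
\item[(b)] $d=3$ and $\gamma\ge3$, or $d=2$ and $\gamma>2$. In this case $m_\eps$ is arbitrary.
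\end{itemize}
Then, along a subsequence,
\[
\rho_{\F,\eps}\to\rho\ \text{ in }C_w([0,T];L^\gamma(\Omega))\text{ and in }L^1((0,T)\times\Omega),\qquad u_\eps\rightharpoonup u\ \text{ in }L^2(0,T;W^{1,2}_0(\Omega)),
\]
where $(\rho,u)$ is a weak solution of \eqref{CNS} with data $(\rho_0,q_0)$.
\end{Theorem}

Case (b) contains the theorem of \cite{BN}. Case (a) contains every density allowed by \eqref{FRZhyp} and every smaller one, although \cite{FRZ} is set in $\R^3$ and we work in a bounded domain. In particular, a body made of a fixed material is negligible for every $\gamma>d/2$.

\begin{Theorem}\label{thm:many}
Let $d=3$. Suppose that there are $N_\eps\le\eps^{-\alpha}$ bodies and that \eqref{H1} and \eqref{H2} hold. The conclusion of Theorem \ref{thm:one} remains true in each of the following cases.
\begin{itemize}
\item[(a)] $\gamma>3/2$, all the masses are at most $\eps^{1+\beta}$ for some $\beta>0$, and $\alpha\le\alpha_0(\gamma,\beta)$.
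\item[(b)] $\gamma>3$, the masses are arbitrary, and $\alpha\le\alpha_0(\gamma)$.
\end{itemize}
Here $\alpha_0>0$, and nothing is assumed about the distances between the bodies.
\end{Theorem}

\begin{Remark}
One would like Theorem \ref{thm:one} to hold in dimension three for all $\gamma>3/2$ and all masses. We can neither prove nor disprove this when $\gamma<3$ and (a) fails. A test function that is constant on the body produces the term $\int_0^Tm_\eps|h_\eps'|^2$, which the dissipation bounds only by $Cm_\eps/\eps$. A test function that vanishes on the body produces the momentum flux $\eps^{-1}\int_0^T\int_{B_{3\eps}(h_\eps)}\rho_{\F,\eps}|u_\eps|^2$, which the energy bounds only by $C\eps^{1-3/\gamma}$. To our knowledge the range $\gamma<3$ is open even for a fixed obstacle. We also do not address $\gamma\le3/2$, where existence for the fluid alone has recently been announced in part of the range \cite{HPZ}, \cite{LZ}.
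\end{Remark}

\begin{Remark}
If the initial kinetic energies in \eqref{H2} are merely bounded, the proofs are unchanged. The only difference is that their upper limit appears on the right hand side of the limiting energy inequality.
\end{Remark}

For a fixed obstacle the same proof includes the endpoint $\gamma=3$, which is not covered by \cite{OP}.

\begin{Corollary}\label{cor}
Let $d=3$ and $\gamma\ge3$, and let $\calS_\eps\subset\Omega$ be compact sets of diameter at most $\eps$. Let $(\rho_\eps,u_\eps)$ be weak solutions of \eqref{CNS} in $\Omega\setminus\calS_\eps$, extended by zero, whose data satisfy \eqref{H2}. Then the conclusion of Theorem \ref{thm:one} holds.
\end{Corollary}

\section{Proof of the main theorem}\label{sec:proof}

We first collect the consequences of the energy inequality and enlarge the class of test functions. We then estimate the pressure near the body and derive the approximate momentum equation, Proposition \ref{prop:main}. The last three subsections pass to the limit.

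Throughout, $\eps$ is small, $C$ is independent of $\eps$, and $\delta>0$ depends only on $d$, $\gamma$, $\beta$. Both may change from line to line, and powers of $\Le$ are absorbed into $\eps^\delta$. We write $L^pL^q$ for $L^p(0,T;L^q(\Omega))$ and drop the index $\eps$ from $h$ and $m$. Set
\[
\sigma=1-\frac1\gamma-\frac2s,\qquad q_*=\max\Big\{2,\frac1\sigma\Big\},\qquad\kappa=\frac{2\gamma}{\gamma+1},
\]
where $s=6$ if $d=3$. If $d=2$ we fix $s<\infty$ so large that $\sigma>0$, that $4/s<\beta$ in case (a), and that $\sigma>1/2$ in case (b). Then $0<\sigma<1$, $\kappa>2d/(d+2)$, and the conjugate exponent $\kappa'$ is smaller than $s$. The two cases of Theorem \ref{thm:one} give
\begin{equation}\label{cases}
\text{(a)}\quad m\,\eps^{-2d/s}\Le\to0,\qquad\qquad\text{(b)}\quad d\sigma>1\ \text{ or }\ d=\gamma=3 .
\end{equation}

\subsection{Energy estimate and velocity of the body}

This subsection and the next hold for any number of bodies. For $v,\varphi\in W^{1,2}_0(\Omega)$, integration by parts gives
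\begin{equation}\label{visc}
\int_\Omega\bbS(\nabla v):\nabla\varphi=\int_\Omega\mu\curl v\cdot\curl\varphi+(2\mu+\lambda)\DIV v\DIV\varphi,
\end{equation}
and $2\mu+\lambda\ge\mu$.

\begin{Lemma}\label{lem:energy}
The pair $(\rho_{\F,\eps},u_\eps)$ satisfies \eqref{ren} with datum $\rho_{\F,0,\eps}$, and
\begin{equation}\label{bounds}
\|\rho_{\F,\eps}\|_{L^\infty L^\gamma}+\|\rho_{\F,\eps}u_\eps\|_{L^\infty L^\kappa}+\|\nabla u_\eps\|_{L^2L^2}+\|u_\eps\|_{L^2L^s}\le C .
\end{equation}
Moreover, for each body,
\begin{equation}\label{vel}
\|h'\|_{L^\infty(0,T)}\le Cm^{-1/2},\qquad\|h'\|_{L^2(0,T)}\le C\eps^{-d/s}.
\end{equation}
\end{Lemma}

\begin{proof}
Take $b(z)=z$ in \eqref{ren} and test with $\theta(t)\phi(h(0)+Q^T(x-h))$, where $\phi\in C_c^\infty(\calS_{0,\eps})$. This is allowed after mollification in time. It shows that on $\calS_\eps(t)$ the density is the image of $\rho_{0,\eps}$ under the rigid motion. Since $\DIV u_\eps=0$ there, $b(\rho_\eps)\one_{\calS_\eps(t)}$ solves the continuity equation. Subtracting this equation from \eqref{ren} proves the first claim.

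It also follows that the momentum of the body is $mh'$, that its kinetic energy is at least $m|h'|^2/2$, and that $\int_{\calS_\eps(t)}\rho_\eps^\gamma$ is constant. We cancel the last quantity from both sides of \eqref{ene}. Then \eqref{H2}, \eqref{visc} and the H\"older and Sobolev inequalities give \eqref{bounds} and the first bound in \eqref{vel}.

For the second bound fix $t$ with $h'\ne0$, and consider the affine function $f=u_\calS\cdot h'/|h'|$, so that $f(h)=|h'|$. The body lies in $\ov{B_\eps(h)}$. Let $0<\tau\le1/2$. If $|f|\le\tau|h'|$ somewhere in this ball, then $|\nabla f|\ge|h'|/(2\eps)$. So the part of the ball where $|f|\le\tau|h'|$ lies in a slab of width $4\tau\eps$. By \eqref{H1} we can fix $\tau=\tau(c_0,d)$ such that $|u_\eps|\ge\tau|h'|$ on at least half of the body. Hence $|h'|\le C\eps^{-d/s}\|u_\eps(t)\|_{L^s}$.
\end{proof}

From now on $\rho_\eps$ denotes the fluid density $\rho_{\F,\eps}$.

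\subsection{Test functions that are constant near the body}

Let $\X$ be the space of continuous vector fields $\varphi$ with compact support in $[0,T)\times\Omega$, with bounded divergence, and with
\[
\|\varphi\|_\X=\|\partial_t\varphi\|_{L^2L^s}+\sup_{2\le q<\infty}q^{-1}\|\nabla\varphi\|_{L^\infty L^q}<\infty .
\]
We extend such fields by zero, and note that $\|\varphi\|_\infty\le C\|\varphi\|_\X$. For $\varphi\in\X$ we set
\begin{align*}
\calL_\eps(\varphi)&=\int_\Omega q_{\F,0,\eps}\cdot\varphi(0)+\iint\rho_\eps u_\eps\cdot\partial_t\varphi+\rho_\eps u_\eps\otimes u_\eps:\nabla\varphi-\bbS(\nabla u_\eps):\nabla\varphi,\\
\calM_\eps(\varphi)&=\calL_\eps(\varphi)+\iint\rho_\eps^\gamma\DIV\varphi .
\end{align*}

\begin{Lemma}\label{lem:test}
Let $\varphi\in\X$.
\begin{itemize}
\item[(i)] If $\varphi(t,\cdot)=c^i(t)$ on $B_{2\eps}(h^i(t))$ for all $t$ and $i$, then
\[
|\calM_\eps(\varphi)|\le C\sum_i\Big(m^i\eps^{-d/s}\|(c^i)'\|_{L^2(0,T)}+\sqrt{m^i}\,|c^i(0)|\Big).
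\]
In particular $\calM_\eps(\varphi)=0$ if all the $c^i$ vanish.
\item[(ii)] If $|\{\varphi(t,\cdot)\ne0\}|\le v\le1$ for all $t$, then
\[
|\calL_\eps(\varphi)|\le C\Big(v^\sigma\|\partial_t\varphi\|_{L^2L^s}+\|\nabla\varphi\|_{L^\infty L^{q_*}}+v^{\sigma/2}\|\varphi\|_\infty\Big).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Extend $\varphi$ evenly to negative times and mollify in $(t,x)$. Since the $h^i$ are uniformly continuous, the result is constant in $x$ on each $B_{3\eps/2}(h^i(t))$ when the mollification parameter is small. It is therefore admissible in \eqref{mom}. As the parameter tends to zero, the fields converge uniformly and their time derivatives converge in $L^2L^s$. Their gradients and divergences converge weakly-$*$ in $L^\infty L^{q_*}$ and in $L^\infty$ respectively. So \eqref{mom} holds for $\varphi$. Separating the contribution of the bodies, we obtain
\[
\calM_\eps(\varphi)=-\sum_i\Big(m^i\int_0^T(h^i)'\cdot(c^i)'+c^i(0)\cdot\int_{\calS^i_{0,\eps}}q_{0,\eps}\Big).
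\]
We conclude with \eqref{vel}, \eqref{H2} and the Cauchy-Schwarz inequality.

(ii) Apply H\"older's inequality and \eqref{bounds}, with $1/\gamma+2/s+\sigma=1$. For the initial term use that $q_{\F,0,\eps}$ is bounded in $L^\kappa$ and that $1/\kappa'\ge\sigma/2$.
\end{proof}

\subsection{The pressure near the body}

We return to a single body and set
\[
R=3\eps\Le,\qquad A(t)=B_R(h(t))\setminus B_{2\eps}(h(t)).
\]
The following estimate requires no assumption on the mass.

\begin{Lemma}\label{lem:annulus}
For every compact set $K\subset[0,T)\times\Omega$ we have $\iint_K\rho_\eps^\gamma\one_{A(t)}\le C_K\eps^\delta$.
\end{Lemma}

\begin{proof}
Let $\ell=\eps^{1-\sigma}$. Define $g=1$ on $(2\eps,R)$, $g=-\vartheta$ on $(R,\ell)$ and $g=0$ elsewhere, where
\[
\vartheta=\frac{R^d-(2\eps)^d}{\ell^d-R^d}\le\eps^\delta .
\]
The field $\Xi(y)=y|y|^{-d}\int_0^{|y|}g(r)r^{d-1}dr$ vanishes unless $2\eps<|y|<\ell$. It satisfies $\DIV\Xi=g(|y|)$, $|\Xi|\le\ell$ and $|\nabla\Xi|\le C$.

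Take $0\le\zeta\in C_c^\infty([0,T)\times\Omega)$ equal to $1$ on $K$, and let $\xi=\zeta\,\Xi(x-h(t))$. By Lemma \ref{lem:test}(i), $\calM_\eps(\xi)=0$. Since $\rho_\eps^\gamma$ is bounded in $L^\infty L^1$, this gives
\[
\iint\zeta\rho_\eps^\gamma\one_{A(t)}\le|\calL_\eps(\xi)|+C(\vartheta+\ell).
\]
By \eqref{vel} we have $\|\partial_t\xi\|_{L^2L^s}\le C(\ell/\eps)^{d/s}$. Lemma \ref{lem:test}(ii) with $v=C\ell^d$ yields
\[
|\calL_\eps(\xi)|\le C\big(\ell^{d\sigma}(\ell/\eps)^{d/s}+\ell^{d/q_*}+\ell^{d\sigma/2}\big).
\]
The first term equals $\eps^{d\sigma(1-\sigma-1/s)}=\eps^{d\sigma(1/\gamma+1/s)}$, so all three are bounded by $\eps^\delta$.
\end{proof}

\subsection{An appropriate cut-off}

The next proposition is the central step.

\begin{Proposition}\label{prop:main}
There are functions $\eta_\eps(t,x)\in[0,1]$ with $\sup_t|\{\eta_\eps(t,\cdot)>0\}|\to0$ such that $p_\eps=(1-\eta_\eps)\rho_\eps^\gamma$ has the following property. For every compact set $K\subset[0,T)\times\Omega$ there are numbers $e_\eps\to0$ such that
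\begin{equation}\label{approx}
\Big|\calL_\eps(\varphi)+\iint p_\eps\DIV\varphi\Big|\le e_\eps\|\varphi\|_\X\qquad\text{for all }\varphi\in\X\text{ supported in }K .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\|\varphi\|_\X\le1$. All the fields built below are supported in a fixed compact neighbourhood $K'$ of $K$ in $[0,T)\times\Omega$.

\emph{Step 1: making $\varphi$ constant near the body.} Fix $1\le q<\infty$. H\"older's inequality and the bound on $\nabla\varphi$ in $L^{\Le}$ give
\begin{equation}\label{loglip}
\|\nabla\varphi(t)\|_{L^q(E)}\le Cv^{1/q}\Le\qquad\text{if }|E|\le v\text{ and }v\ge\eps^d,
\end{equation}
because $v^{-1/\Le}\le e^d$. For $\eps\le r\le1$ let $\langle\varphi\rangle_r(t,x)$ be the average of $\varphi(t,\cdot)$ over $B_r(x)$. From \eqref{loglip} and Morrey's inequality with exponent $4$,
\begin{equation}\label{avg}
\begin{gathered}
|\nabla\langle\varphi\rangle_r|\le C\Le,\qquad|\partial_t\langle\varphi\rangle_r|\le Cr^{-d/s}\|\partial_t\varphi(t)\|_{L^s},\\
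|\langle\varphi\rangle_r(t,x)-\varphi(t,y)|\le Cr\Le\quad\text{if }|x-y|\le3r .
\end{gathered}
\end{equation}
Let $c(t)=\langle\varphi\rangle_\eps(t,h(t))$. By \eqref{avg} and \eqref{vel},
\begin{equation}\label{cprime}
|c|\le C,\qquad\|c'\|_{L^2(0,T)}\le C\eps^{-d/s}\Le .
\end{equation}
Choose $\eta\in C_c^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$, and set
\[
\eta_\eps=\eta\Big(\frac{x-h(t)}\eps\Big),\qquad\psi=\eta_\eps(c-\varphi).
\]
Then $\varphi+\psi=c(t)$ on $B_{2\eps}(h(t))$. We have $\partial_t\psi=\eta_\eps(c'-\partial_t\varphi)-(h'\cdot\nabla\eta_\eps)(c-\varphi)$, and $|\nabla\eta_\eps||c-\varphi|\le C\Le$ by \eqref{avg}. Hence
\[
\|\partial_t\psi\|_{L^2L^s}\le C\Le,\qquad\|\nabla\psi\|_{L^\infty L^{q_*}}\le C\eps^{d/q_*}\Le .
\]
Lemma \ref{lem:test}(ii) with $v=C\eps^d$ gives $|\calL_\eps(\psi)|\le C\eps^\delta$. Next,
\[
\DIV(\varphi+\psi)=(1-\eta_\eps)\DIV\varphi+\nabla\eta_\eps\cdot(c-\varphi),
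\]
and the last term is bounded by $C\Le\one_{A(t)}\one_{K'}$. By Lemma \ref{lem:annulus},
\[
\Big|\calL_\eps(\varphi)+\iint p_\eps\DIV\varphi\Big|\le|\calM_\eps(\varphi+\psi)|+C\eps^\delta .
\]
It remains to show that $\calM_\eps(\varphi+\psi)\to0$, uniformly in $\varphi$.

\emph{Step 2: light bodies.} Lemma \ref{lem:test}(i) and \eqref{cprime} give
\[
|\calM_\eps(\varphi+\psi)|\le C\big(m\,\eps^{-2d/s}\Le+\sqrt m\big).
\]
By \eqref{cases} this settles case (a). If $d=\gamma=3$, it also settles those $\eps$ for which $m\le\eps/\Le^2$.

\emph{Step 3: heavy bodies.} We are left with case (b), where $q_*\le d$. Let $\Lambda=\log\Le$ and $\chi(r)=\chi_0(\Lambda^{-1}\log(r/3\eps))$, where $\chi_0$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define the matrix field
\[
W(y)=\chi(|y|)\,\mathbb I+\frac{|y|\chi'(|y|)}{d-1}\Big(\mathbb I-\frac{y\otimes y}{|y|^2}\Big).
\]
For a constant vector $c$, the divergence of $c-(c\cdot y)y/|y|^2$ is $-(d-1)c\cdot y/|y|^2$. Hence $\DIV(Wc)=0$. Moreover $W=\mathbb I$ on $B_{3\eps}$, $W=0$ outside $B_R$, $|W|\le C$ and $|\nabla W|\le C/(\Lambda|y|)$. In particular $\|\nabla W\|_{L^d}^d\le C\Lambda^{1-d}\to0$.

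Let $Z=W(x-h(t))c(t)$. The field $\varphi+\psi-Z$ vanishes on $B_{2\eps}(h(t))$ and $\DIV Z=0$. So Lemma \ref{lem:test}(i) gives $\calM_\eps(\varphi+\psi)=\calL_\eps(Z)$. We estimate $\calL_\eps(Z)$ as in Lemma \ref{lem:test}(ii), but keep apart the term in which $\partial_t$ falls on $W(x-h(t))$. This gives
\[
|\calL_\eps(Z)|\le J+C\big(R^{d\sigma+d/s}\|c'\|_{L^2}+\|\nabla W\|_{L^d}+R^{d\sigma/2}\big),
\]
where
\[
J=\frac C\eps\int_0^T|h'||c|\int_{A(t)}\rho_\eps|u_\eps|\le\frac C\eps R^{d\sigma+d/s}\int_0^T|h'|\,|c|\,\|\rho_\eps\|_{L^\gamma(A(t))}\|u_\eps\|_{L^s}.
\]
The terms other than $J$ tend to zero by \eqref{cprime}. If $d\sigma>1$, then \eqref{bounds} and \eqref{vel} give $J\le C\eps^{-1-d/s}R^{d\sigma+d/s}\le C\eps^\delta$.

Finally let $d=\gamma=3$, so that $d\sigma+d/s=3/2$. By Step 2 we may assume $m>\eps/\Le^2$, and then $\|h'\|_{L^\infty}\le C\eps^{-1/2}\Le$ by \eqref{vel}. When $c(t)\ne0$ we have $\{t\}\times A(t)\subset K'$. So Lemma \ref{lem:annulus} gives $\int_0^T|c|^3\|\rho_\eps\|_{L^3(A(t))}^3\le C\eps^\delta$, and $J\le C\Le^{5/2}\eps^{\delta/3}\to0$.
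\end{proof}

\subsection{Improved pressure estimate}

The rest of this section uses only \eqref{ren}, \eqref{ene}, \eqref{H2}, \eqref{bounds} and Proposition \ref{prop:main}. It follows the method of \cite{Lions} and \cite{FNP}. We give the details because the momentum equation holds only in the form \eqref{approx}.

Let $\calA=\nabla\Delta^{-1}$ and $\calR=\nabla\otimes\nabla\Delta^{-1}$ on $\R^d$. The operator $\calR$ is bounded on $L^q(\R^d)$ for $1<q<\infty$, with norm at most $Cq$ for $q\ge2$, see \cite[Chapter II]{Stein}. Consequently $\calA$ maps $L^q(\Omega)$ into $W^{1,q}_{loc}(\R^d)$.

Suppose that $f$ is bounded and that $\partial_tf+\DIV F=G$ in $(0,T)\times\R^d$, with $f$, $F$, $G$ supported in $\ov\Omega$. Then $\partial_t\calA f=-\calR F+\calA G$ and $\DIV\calA f=f$. So for $\zeta\in C_c^\infty([0,T)\times\Omega)$,
\begin{equation}\label{inX}
\|\zeta\calA f\|_\X\le C_\zeta\big(\|f\|_\infty+\|F\|_{L^2L^s}+\|G\|_{L^2L^2}\big).
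\end{equation}
When the right hand side is finite, $f$ is weakly continuous in time. Then $\calA f$ is continuous and $\zeta\calA f\in\X$.

\begin{Proposition}\label{prop:equi}
The sequence $p_\eps$ is equi-integrable on every compact subset of $[0,T)\times\Omega$.
\end{Proposition}

\begin{proof}
Let $b$ be smooth, with $0\le b\le1$, $b=0$ on $[0,1]$ and $b=1$ on $[2,\infty)$. For $k\ge1$ let $f=b(\rho_\eps/k)$. By \eqref{ren} we are in the situation above, with $F=fu_\eps$ and $|G|\le C|\DIV u_\eps|$. The three functions vanish outside $\{\rho_\eps>k\}$, a set of measure at most $Ck^{-\gamma}$ at each time. By H\"older's inequality, the norms
\[
\|f\|_{L^\infty L^q}\ (q<\infty),\qquad\|F\|_{L^2L^{\kappa'}},\qquad\|G\|_{L^2L^q}\ (q<2)
\]
are therefore bounded by negative powers of $k$, uniformly in $\eps$. Let $\varphi=\zeta\calA f$ with $\zeta\ge0$. Since $\kappa'<s$, the Sobolev embedding gives
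\[
\|\calA f\|_{L^\infty((0,T)\times\Omega)}+\|\nabla\varphi\|_{L^\infty L^{q_*}}+\|\partial_t\varphi\|_{L^2L^{\kappa'}}\le Ck^{-\delta}.
\]
Thus $|\calL_\eps(\varphi)|\le Ck^{-\delta}$ by \eqref{bounds}. We have $\DIV\varphi=\zeta f+\nabla\zeta\cdot\calA f$, and $\|\varphi\|_\X\le C$ by \eqref{inX}. So \eqref{approx} yields
\[
\limsup_{\eps\to0}\iint\zeta p_\eps\one_{\{\rho_\eps\ge2k\}}\le Ck^{-\delta}.
\]
Since $p_\eps\le\rho_\eps^\gamma$, the claim follows.
\end{proof}

\subsection{Passage to the limit in the weak formulation}

We pass to subsequences without relabelling. We may assume that $u_\eps\rightharpoonup u$ in $L^2(0,T;W_0^{1,2}(\Omega))$ and that $\rho_\eps$ generates a Young measure $\nu_{t,x}$. We write $\ov{b(\rho)}=\int b\,d\nu_{t,x}$, and use a bar for other weak limits as well. By \eqref{ren} and the Arzel\`a-Ascoli theorem, $\rho_\eps\to\rho$ in $C_w([0,T];L^\gamma)$. In the same way $b(\rho_\eps)\to\ov{b(\rho)}$ in $C_w([0,T];L^q)$ for all $q<\infty$, if $b$ is bounded and admissible in \eqref{ren}.

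We repeatedly use the following consequence of the compact embedding $L^q\subset W^{-1,2}$, $q>2d/(d+2)$, and of dominated convergence.
\begin{itemize}
\item[(P)] If $w_\eps$ is bounded in $L^\infty L^q$ with $q>2d/(d+2)$, and $w_\eps(t)\rightharpoonup w(t)$ for a.e. $t$, then $w_\eps\to w$ in $L^2(0,T;W^{-1,2}(\Omega))$. In particular $\iint w_\eps u_\eps\to\iint wu$.
\end{itemize}
Applying (P) to $\rho_\eps$ and $b(\rho_\eps)$, multiplied by smooth functions, shows that $(\rho,u)$ solves the continuity equation with datum $\rho_0$. It also shows that, for bounded $b$,
\begin{equation}\label{renbar}
\partial_t\ov{b(\rho)}+\DIV\big(\ov{b(\rho)}u\big)=\ov{(b(\rho)-\rho b'(\rho))\DIV u},\qquad\ov{b(\rho)}\big|_{t=0}=b(\rho_0).
\end{equation}

We now show that the momentum is compact in time. Fix $\phi\in C_c^\infty(\Omega)$ and $T'<T$, and let $g_\eps(t)=\int_\Omega\rho_\eps u_\eps\cdot\phi$. For Lipschitz $\theta$ supported in $[0,T']$, inequality \eqref{approx} with $\varphi=\theta\phi$ gives
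\[
\Big|\int_0^Tg_\eps\theta'\Big|\le C\|\theta\|_\infty+Ce_\eps\|\theta\|_{W^{1,2}} .
\]
For $0<\tau<T'$ take $\theta(t)=\int_{t-\tau}^t\chi$, where $\chi$ is the sign of $g_\eps(\cdot+\tau)-g_\eps$ on $(0,T'-\tau)$ and is zero elsewhere. We obtain
\[
\int_0^{T'-\tau}|g_\eps(t+\tau)-g_\eps(t)|\,dt\le C(\tau+e_\eps).
\]
By the Kolmogorov-Riesz theorem the bounded sequence $g_\eps$ is relatively compact in $L^1(0,T')$. A diagonal argument gives
\begin{equation}\label{momae}
\rho_\eps u_\eps(t)\rightharpoonup\rho u(t)\quad\text{in }L^\kappa(\Omega)\text{ for a.e. }t .
\end{equation}
By (P), the convective term converges to $\rho u\otimes u$.

The functions $p_\eps$ and $\rho_\eps^\gamma$ differ only on a set of vanishing measure. So Proposition \ref{prop:equi} gives, for bounded continuous $b$,
\begin{equation}\label{pbar}
p_\eps b(\rho_\eps)\rightharpoonup\ov{\rho^\gamma b(\rho)}\quad\text{in }L^1_{loc}([0,T)\times\Omega).
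\end{equation}
Letting $\eps\to0$ in \eqref{approx}, we obtain \eqref{mom} for all $\varphi\in C_c^\infty([0,T)\times\Omega)$, with $\ov{\rho^\gamma}$ in place of $\rho^\gamma$.

For the energy inequality, cancel the internal energy of the bodies in \eqref{ene} and drop their kinetic energy on the left. The inequality for $(\rho,u)$ then follows from \eqref{H2}, \eqref{momae} and convexity. It remains to prove that $\rho_\eps$ converges strongly and that the limit satisfies \eqref{ren}.

\subsection{Identification of the pressure}

For $k\in\mathbb N$ let $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth, concave and nondecreasing, with $T_1(z)=z$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$. We write $\ov{T_k}$ for $\ov{T_k(\rho)}$.

\begin{Lemma}\label{lem:flux}
Almost everywhere in $(0,T)\times\Omega$,
\[
\ov{\rho^\gamma T_k(\rho)}-\ov{\rho^\gamma}\;\ov{T_k}=(2\mu+\lambda)\big(\ov{T_k(\rho)\DIV u}-\ov{T_k}\DIV u\big).
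\]
\end{Lemma}

\begin{proof}
Let $f_\eps=T_k(\rho_\eps)-\ov{T_k}$. By \eqref{ren} and \eqref{renbar} we have $\partial_tf_\eps+\DIV F_\eps=G_\eps$, where
\[
F_\eps=f_\eps u_\eps+\ov{T_k}(u_\eps-u),\qquad G_\eps\rightharpoonup0\ \text{ in }L^2L^2 .
\]
Since $f_\eps\to0$ in $C_w([0,T];L^q)$ for some $q>d$, the fields $\calA f_\eps$ tend to zero uniformly on $[0,T]\times\ov\Omega$.

For $\zeta\in C_c^\infty((0,T)\times\Omega)$ we use $\varphi=\zeta\calA f_\eps$ in \eqref{approx}, which is allowed by \eqref{inX}. Every term containing a derivative of $\zeta$ tends to zero. Set $w_\eps=\zeta\rho_\eps u_\eps$. Using \eqref{visc}, the identity $\curl\calA f_\eps=0$, the symmetry of $\calR$ and the antisymmetry of $\calA$, we find
\begin{align*}
\iint\zeta\big(p_\eps-(2\mu+\lambda)\DIV u_\eps\big)f_\eps={}&\iint u_\eps\cdot\big(f_\eps\calR w_\eps-(\calR f_\eps)w_\eps\big)\\
&+\iint(u_\eps-u)\cdot\ov{T_k}\,\calR w_\eps+\iint G_\eps\,\calA\cdot w_\eps+o(1).
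\end{align*}
By \eqref{momae} and the compactness of $\calA:L^\kappa(\Omega)\to L^2(\Omega)$, the sequence $\calA\cdot w_\eps$ converges strongly in $L^2L^2$. So the third integral tends to zero. The second tends to zero by \eqref{momae} and (P).

For the first we use the commutator lemma, see \cite[Lemma 3.4]{FNP} and \cite[Chapter 6]{F:book}. It states that if $f_n\rightharpoonup f$ in $L^{q_1}(\R^d)$ and $w_n\rightharpoonup w$ in $L^{q_2}(\R^d)$, with $q_1,q_2<\infty$ and $1/q=1/q_1+1/q_2<1$, then
\[
f_n\calR_{ij}w_n-w_n\calR_{ij}f_n\rightharpoonup f\calR_{ij}w-w\calR_{ij}f\quad\text{in }L^q(\R^d).
\]
We apply it at a.e. time with $q_2=\kappa$ and with $q_1$ so large that $q>2d/(d+2)$. The limit is zero, so by (P) the first integral tends to zero. We conclude with \eqref{pbar}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:one}]
We argue as in \cite[Section 4]{FNP}. Let
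\[
X_k=\lim_{\eps\to0}\|T_k(\rho_\eps)-T_k(\rho)\|_{L^{\gamma+1}((0,T)\times\Omega)} .
\]
We have $|T_k(z)-T_k(\rho)|^{\gamma+1}\le(z^\gamma-\rho^\gamma)(T_k(z)-T_k(\rho))$. By Jensen's inequality, $\ov{\rho^\gamma}\ge\rho^\gamma$ and $\ov{T_k}\le T_k(\rho)$. Integrating in $z$ against $\nu_{t,x}$ shows that both sides of the identity in Lemma \ref{lem:flux} are nonnegative, and that
\[
X_k^{\gamma+1}\le\iint\ov{\rho^\gamma T_k(\rho)}-\ov{\rho^\gamma}\;\ov{T_k}=(2\mu+\lambda)\lim_{\eps\to0}\iint\big(T_k(\rho_\eps)-\ov{T_k}\big)\DIV u_\eps\le CX_k .
\]
Thus $X_k\le C$ for all $k$.

Next let $b$ be admissible in \eqref{ren}, with $b'=0$ on $[M,\infty)$. Denote by $\ov{G_k}$ the right hand side of \eqref{renbar} for $T_k$. The function $\ov{T_k}$ is bounded and $u\in L^2(0,T;W^{1,2}(\R^d))$. So the regularization lemma of \cite{DL} gives
\[
\partial_tb(\ov{T_k})+\DIV\big(b(\ov{T_k})u\big)=\big(b(\ov{T_k})-\ov{T_k}\,b'(\ov{T_k})\big)\DIV u+b'(\ov{T_k})\,\ov{G_k},
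\]
with datum $b(T_k(\rho_0))$. To include the datum, extend $\ov{T_k}$ by $T_k(\rho_0)$, and $u$ and $\ov{G_k}$ by zero, for $t<0$. On the set $E_k=\{\ov{T_k}\le M\}$,
\[
\|\ov{G_k}\|_{L^1(E_k)}\le C\limsup_{\eps\to0}\|T_k(\rho_\eps)\one_{\{\rho_\eps\ge k\}}\|_{L^2(E_k)} .
\]
The function in the last norm is bounded by $Ck^{1-\gamma}$ in $L^1$ and, as $\eps\to0$, by $2X_k+CM$ in $L^{\gamma+1}(E_k)$. Since $\gamma+1>2$, interpolation shows that $b'(\ov{T_k})\ov{G_k}\to0$ in $L^1$ as $k\to\infty$. As $\ov{T_k}\to\rho$ in $L^1$, the pair $(\rho,u)$ satisfies \eqref{ren} for $b$. Adding a multiple of the continuity equation gives \eqref{ren} for all admissible $b$.

Finally let $L_k(z)=z\int_1^zT_k(y)y^{-2}dy$, so that $zL_k'-L_k=T_k$. This function can be used in \eqref{ren}: replace $L_k''=T_k'(z)/z$ by $T_k'(z)/(z+1/n)$ and let $n\to\infty$. We test the equations for $L_k(\rho_\eps)$ and $L_k(\rho)$ with $T-t$, subtract, and let $\eps\to0$. By the sign found above,
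\[
\iint\ov{L_k(\rho)}-L_k(\rho)=\iint(T-t)\big(T_k(\rho)\DIV u-\ov{T_k(\rho)\DIV u}\big)\le C\|T_k(\rho)-\ov{T_k}\|_{L^2L^2}.
\]
The function $T_k(\rho)-\ov{T_k}$ tends to zero in $L^1$ and is bounded in $L^{\gamma+1}$, so the right hand side tends to zero. The left hand side tends to $\iint\ov{\rho\log\rho}-\rho\log\rho$. By strict convexity $\nu_{t,x}$ is a Dirac mass almost everywhere. Hence $\rho_\eps\to\rho$ in $L^1$ and $\ov{\rho^\gamma}=\rho^\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $h$ be a fixed point of $\calS_\eps$. The bounds \eqref{bounds} hold, and $\calM_\eps$ vanishes on the fields of $\X$ that vanish on $B_{2\eps}(h)$. Lemma \ref{lem:annulus} and Steps 1 and 3 of Proposition \ref{prop:main} use the momentum equation only for such fields. Since $h'=0$, we have $J=0$. The rest of the proof is unchanged.
\end{proof}

\section{A cloud of bodies}\label{sec:many}

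To prove Theorem \ref{thm:many} it is enough to establish Proposition \ref{prop:main} under its hypotheses. Here $d=3$, $s=6$ and $N=N_\eps$. We call a quantity \emph{small} if it is bounded by $CN^n\eps^\delta$, with $n,\delta>0$ depending only on $\gamma$ and, in case (a), on $\beta$. Only finitely many such bounds occur. We choose $\alpha_0$ so that all of them tend to zero.

\subsection{A map that collapses the bodies}

For $j=1,2,3$ let $a_j(t,\cdot)$ be the indicator function of the complement in $\R$ of $\bigcup_i(h_j^i(t)-3\eps,h^i_j(t)+3\eps)$. Define
\[
\Phi_j(t,x)=\int_0^{x_j}a_j(t,z)\,dz,\qquad a(t,x)=\max_ja_j(t,x_j),\qquad r=12N\eps,\qquad H=\sum_i|(h^i)'| .
\]
Then $\nabla\Phi=\operatorname{diag}(a_j)$ and $|\Phi-x|\le r$. On the cube $h^i(t)+(-3\eps,3\eps)^3$ the map $\Phi$ takes a constant value $y^i(t)$. Moving one center by a distance $\tau$ changes each $a_j$ on a set of length at most $2\tau$. Together with \eqref{vel}, this gives
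\[
|\partial_t\Phi|+|(y^i)'|\le CH,\qquad\|H\|_{L^2(0,T)}\le CN\eps^{-1/2}.
\]
We use the cut-off
\[
\eta_\eps=\max_i\Big(1-\frac{|\Phi-y^i|}r\Big)_+ .
\]
It equals $1$ on the cubes and vanishes outside $\bigcup_iB_{3r}(h^i)$. Moreover $|\nabla\eta_\eps|\le Ca/r$ and $|\partial_t\eta_\eps|\le CH/r$. We denote by $v=CN^4\eps^3$ a bound for the measure of $\bigcup_iB_{4r}(h^i)$.

\begin{Lemma}\label{lem:cloud}
Let $g$ be a continuous field supported in a fixed compact subset of $[0,T)\times\Omega$ and constant in $x$ on each cube. Suppose that $|g|\le C$ and $|\partial_tg|\le\Gamma(t)$, where $\|\Gamma\|_{L^2(0,T)}\le CN\eps^{-1/2}\Le$. If $\varphi\in\X$ coincides with $g$ on the cubes, then $\calM_\eps(\varphi)$ is small.
\end{Lemma}

\begin{proof}
In case (a), Lemma \ref{lem:test}(i) gives $|\calM_\eps(\varphi)|\le C(N^2\eps^\beta\Le+N\eps^{1/2})$.

In case (b) let $\omega_\eps$ be a standard spatial mollifier supported in $B_\eps$, and set
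\[
\Psi=\tfrac12\eta_\eps\,g\times(x-\Phi),\qquad Z=\curl(\omega_\eps*\Psi).
\]
On each cube $\eta_\eps$, $g$ and $\Phi$ are constant in $x$, so $\curl\Psi=g$ there. Hence $Z=\varphi$ on each $B_{2\eps}(h^i)$. Since $\DIV Z=0$, Lemma \ref{lem:test}(i) gives $\calM_\eps(\varphi)=\calL_\eps(Z)$. From $|\Psi|\le Cr$ and $|\partial_t\Psi|\le C(H+r\Gamma)$ we get
\[
|Z|\le CN,\qquad|\nabla Z|\le CN/\eps,\qquad|\partial_tZ|\le C(H+r\Gamma)/\eps .
\]
The support of $Z(t)$ has measure at most $v$. By Lemma \ref{lem:test}(ii),
\[
|\calL_\eps(Z)|\le CN^n\big(\eps^{3\sigma-1}+\eps^{3/q_*-1}+\eps^{3\sigma/2}\big).
\]
This is small, because $\gamma>3$ means that $\sigma>1/3$ and $q_*<3$.
\end{proof}

\subsection{The pressure near the cloud}

\begin{Lemma}\label{lem:cloudp}
For every compact set $K\subset[0,T)\times\Omega$, the integral $\iint_K\rho_\eps^\gamma\,a\,\one_{\{\eta_\eps>0\}}$ is small.
\end{Lemma}

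\begin{proof}
Let $\ell=r\eps^{-\sigma}=12N\eps^{1-\sigma}$, which is small. Take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and define
\[
\Xi(y)=\chi(y/\ell)\,\frac y{\sqrt{1+|y|^2/r^2}} .
\]
Then $|\Xi|\le r$ and $|\nabla\Xi|\le C$. The derivative in $y_j$ of $y_j(1+|y|^2/r^2)^{-1/2}$ is at least $(1+|y|^2/r^2)^{-3/2}$. So for each $j$ separately,
\[
\partial_j\Xi_j\ge2^{-3/2}\one_{B_r}-C\eps^\sigma .
\]
Take $0\le\zeta\in C_c^\infty([0,T)\times\Omega)$ equal to $1$ near $K$. Fix $i$ and let $\xi=\zeta(t,\Phi)\,\Xi(\Phi-y^i)$. Since $\nabla\Phi$ is diagonal and nonnegative,
\[
\DIV\xi=\sum_ja_j\big(\zeta\,\partial_j\Xi_j+\Xi_j\,\partial_j\zeta\big)\ge2^{-3/2}a\,\one_K\one_{\{|\Phi-y^i|<r\}}-C(\eps^\sigma+r).
\]
The field $\xi$ is constant on each cube and $|\partial_t\xi|\le C(1+H)$. So $\calM_\eps(\xi)$ is small, by Lemma \ref{lem:cloud} with $g=\xi$. The support of $\xi(t)$ lies in $B_{4\ell}(h^i)$, and Lemma \ref{lem:test}(ii) gives
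\[
|\calL_\eps(\xi)|\le C\big(N\ell^{3\sigma+1/2}\eps^{-1/2}+\ell^{3/q_*}+\ell^{3\sigma/2}\big).
\]
This is small, because $(1-\sigma)(3\sigma+\frac12)-\frac12=3\sigma(\frac1\gamma+\frac16)>0$. Hence $\iint\rho_\eps^\gamma\DIV\xi$ is small. We insert the lower bound for $\DIV\xi$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $\varphi\in\X$ be supported in $K$, with $\|\varphi\|_\X\le1$. Set
\[
g=\langle\varphi\rangle_r(t,\Phi(t,x)),\qquad\psi=\eta_\eps(g-\varphi).
\]
These fields are supported in a fixed compact neighbourhood $K'$ of $K$. By \eqref{avg},
\[
|g-\varphi|\le Cr\Le,\qquad|\nabla g|\le Ca\Le,\qquad|\partial_tg|\le C\big(r^{-1/2}\|\partial_t\varphi(t)\|_{L^6}+H\Le\big).
\]
Since $\varphi+\psi=g$ on the cubes, $\calM_\eps(\varphi+\psi)$ is small by Lemma \ref{lem:cloud}. The same bounds and \eqref{loglip} give
\[
\|\partial_t\psi\|_{L^2L^6}\le CN^2\Le,\qquad\|\nabla\psi\|_{L^\infty L^{q_*}}\le Cv^{1/q_*}\Le .
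\]
So $\calL_\eps(\psi)$ is small by Lemma \ref{lem:test}(ii). Finally,
\[
\big|\DIV(\varphi+\psi)-(1-\eta_\eps)\DIV\varphi\big|=\big|\eta_\eps\DIV g+\nabla\eta_\eps\cdot(g-\varphi)\big|\le C\Le\,a\,\one_{\{\eta_\eps>0\}}\one_{K'} .
\]
The integral of the right hand side against $\rho_\eps^\gamma$ is small by Lemma \ref{lem:cloudp}. This proves \eqref{approx}, and the last three subsections of Section \ref{sec:proof} apply without change.
\end{proof}

\end{document}
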